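\documentclass[oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{situ}[equation]{Situation}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\step}[1]{\medskip\noindent\textsc{Step #1.}\ }
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\mr}{\mathrm{mr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\uDT}{\underline{DT}}
\DeclareMathOperator{\Per}{Per}
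\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\PHilb}{P-Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{A Short Proof of the Crepant Resolution Formula for Point Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Calabrese's theorem that the Donaldson-Thomas invariants of a hard Lefschetz Calabi-Yau orbifold are the perverse invariants of its McKay resolution.
The underlying identification of hearts is proved in every dimension and for both perversities, without projective generators.
We then prove the crepant resolution formula for point classes directly, with an elementary induction in place of Joyce's no-poles theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

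The subject of this note is the comparison between the Donaldson-Thomas (DT) invariants of an orbifold and those of a crepant resolution.
Our aim is to simplify the proofs of the main theorem of Calabrese \cite{cal} and of its chief consequence, Conjecture 2 of Bryan-Cadman-Young \cite{bcy}.

Let $\X$ be a projective Calabi-Yau orbifold of dimension three, with coarse space $g\colon\X\to X$.
The McKay correspondence \cite{bkr,ct} supplies a crepant resolution $f\colon Y\to X$ and inverse equivalences
\[ \Phi\colon D(Y)\rightleftarrows D(\X):\!\Psi. \]
Suppose that $\X$ is \emph{hard Lefschetz}, so that the fibres of $f$ have dimension at most one.
Calabrese showed that $\Phi$ takes Bridgeland's category $\Per(Y/X)$ of perverse coherent sheaves onto $\Coh(\X)$ (Theorem \ref{hearts} below).
His main theorem says that the DT invariants of $\X$ are therefore the weighted counts of perverse quotients of $\cO_Y$ (Theorem \ref{main}).
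From this he obtained the conjectured formula
\begin{equation}\tag{C2}\label{c2}
DT_0(\X)=\frac{DT_{\exc}(Y)\,DT^\vee_{\exc}(Y)}{DT_0(Y)}.
\end{equation}
Here $DT_0$ counts zero-dimensional quotients of the structure sheaf, $DT_{\exc}$ counts subschemes contracted by $f$, and $\vee$ changes the sign of the curve class.

\subsubsection*{A sketch of the proof}
In \cite{cal} the hearts are compared by taking Van den Bergh's projective generators of $\Per(Y/X)$ and proving that their images are locally free.
We verify the definition of $\Per(Y/X)$ instead.
That definition mentions only the functor $Rf_*$ and the sheaves $C$ with $Rf_*C=0$.
Now $Rf_*=g_*\Phi$, and $\Phi(C)$ is a sheaf because the tautological bundle on $Y$ is globally generated.
As there are no negative Ext groups between sheaves on $\X$, the functor $\Psi$ takes sheaves to perverse sheaves.
The main theorem follows formally.

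For \eqref{c2}, the paper \cite{cal} quotes a wall-crossing formula from \cite{calflops}.
That formula rests on the DT/PT correspondence and on Joyce's no-poles theorem (see \cite[\S6.3]{brcurves} and \cite{br}).
We use none of these three results.
The role of the no-poles theorem is to show that certain conjugations in the Hall algebra disappear upon integration.
In our situation this follows by induction from the fact that Hilbert schemes are schemes (Lemma \ref{conj}).
Our only substantial input from DT theory is the integration map, which is common to all Hall algebra proofs.

Several of the ingredients are borrowed.
Bridgeland treats flops by testing an equivalence on $Rf_*$ and on its kernel \cite[(4.4)--(4.8)]{brflops}.
The vanishing obtained from global generation occurs in \cite[Lemma 3.2.4]{vdb}, and in \cite{cal} as a step towards local freeness.
Identities of the type \eqref{hilb} and \eqref{factor} come from \cite{er} and \cite[\S4]{brcurves}.
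The use of the dualising functor follows \cite{todaflops,brcurves,calflops}.
Lemma \ref{conj} is close in spirit to the use of framed objects in \cite{js}, but we have not seen this way around the no-poles theorem elsewhere.

We do not discuss Conjecture 1 of \cite{bcy}, which concerns general curve classes.
Beentjes-Calabrese-Rennemo \cite{bcr} showed that it holds for rational functions and fails for generating series.

\subsubsection*{Structure of the paper}
Section 1 identifies the hearts.
Section 2 deduces the main theorem and then proves \eqref{c2}.

\subsubsection*{Conventions}
The ground field is $\mathbb C$.
An orbifold is a smooth Deligne-Mumford stack with trivial generic stabiliser.
We write $D(M)$ for the bounded derived category of $\Coh(M)$ and $\DD=R\mathcal Hom(-,\cO)$ for the dualising functor.

\section{The Hearts $\Per(Y/X)$ and $\Coh(\X)$}

\begin{situ}\label{situ1}
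Let $\X$ be a quasi-projective orbifold of any dimension, with Zariski-locally trivial canonical bundle and coarse space $g\colon\X\to X$.
Let $Y$ be the irreducible component of $\Hilb(\X)$ containing the non-stacky points.
Assume that the fibres of the natural map $f\colon Y\to X$ have dimension at most one.
\end{situ}

We use the McKay correspondence of \cite{bkr,ct} in the following form.
The map $f$ is a crepant resolution.
If $\mathcal Z\subset Y\times_X\X$ is the universal substack, with projections $\pi_Y$ and $\pi_\X$, then $\Phi=R\pi_{\X*}\pi_Y^*$ is an equivalence $D(Y)\to D(\X)$.
The construction commutes with \'etale base change on $X$.
Moreover, $X$ is covered by affine \'etale \emph{charts} over which $\X=[V/G]$ and $\mathcal Z=[Z/G]$.
Here $G$ is finite, $V=\Spec S$ has equivariantly trivial canonical bundle, and $Z\subset Y\times V$ is the universal $G$-cluster.

Over a chart, the pushforward of $\cO_Z$ to $Y$ is the \emph{tautological bundle} $\cR$.
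It is a quotient of $S\otimes_{\mathbb C}\cO_Y$ and its fibres are the regular representation.
Thus
\begin{equation}\label{taut}
\cR\text{ is globally generated},\qquad \cR^G=\cO_Y.
\end{equation}

Call a sheaf $C\in\Coh(Y)$ \emph{null} if $Rf_*C=0$.
For $p\in\{0,-1\}$, Bridgeland's category ${}^p\!\Per(Y/X)$ consists of the $E\in D(Y)$ such that
\begin{itemize}
\item[(P1)] $Rf_*E$ is a sheaf,
\item[(P2)] $\Ext^{<0}(E,C[-p])=0=\Ext^{<0}(C[-p],E)$ for every null sheaf $C$.
\end{itemize}
Quotient singularities are rational, so $Rf_*\cO_Y=\cO_X$, and this category is the heart of a bounded t-structure \cite[\S3]{brflops}, \cite[\S3.1]{vdb}.

Put $\Phi_0=\Phi$ and $\Phi_{-1}=\DD\Phi\DD$.

\begin{thm}\label{hearts}
In Situation \ref{situ1}, for $p\in\{0,-1\}$, the functor $\Phi_p$ restricts to an equivalence ${}^p\!\Per(Y/X)\simeq\Coh(\X)$.
It sends $\cO_Y$ to $\cO_\X$.
\end{thm}

\begin{proof}
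Being a sheaf is an \'etale-local condition on a complex, so in the first two steps we work over a chart $X=\Spec A$, with $A=S^G$.

\step1 \emph{If $\Phi_p(E)$ is a sheaf, then so is $Rf_*E$.}
As complexes of $A$-modules,
\begin{equation}\label{local}
\Phi_0(E)\cong R\Gamma(Y,E\otimes\cR),\qquad \Phi_{-1}(E)\cong R\Gamma(Y,E\otimes\cR^\vee).
\end{equation}
The first isomorphism is the projection formula.
For the second, the dualising sheaves of $V$, $X$ and $Y$ are trivial, so duality for $V\to X$ and for $f$ gives
\[
R\Hom_S(\Phi\DD E,S)\cong R\Hom_A\big(R\Gamma(Y,\DD E\otimes\cR),A\big)\cong R\Hom_Y(\DD E\otimes\cR,\cO_Y).
\]
By \eqref{taut}, $\cO_Y$ is a direct summand of $\cR$ and of $\cR^\vee$.
Hence $R\Gamma(Y,E)$ is a direct summand of $\Phi_p(E)$.

\step2 \emph{If $C$ is null, then $\Phi_p(C[-p])$ is a sheaf.}
Choose a surjection $\cO_Y^{\oplus N}\twoheadrightarrow\cR$.
It splits locally, so it yields
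\[ C^{\oplus N}\twoheadrightarrow C\otimes\cR,\qquad C\otimes\cR^\vee\hookrightarrow C^{\oplus N}. \]
By the assumption on the fibres, $H^{\geq2}(Y,-)$ vanishes on coherent sheaves, so $H^1(Y,-)$ is right exact.
Therefore $H^1(Y,C\otimes\cR)=0$ and $H^0(Y,C\otimes\cR^\vee)=0$.
The claim follows from \eqref{local}.

\step3 Return to the global setting and suppose that $\Phi_p(E)$ is a sheaf.
Step 1 gives (P1).
By Step 2, $\Phi_p$ identifies the groups in (P2) with negative Ext groups between sheaves on $\X$, and these vanish.
So $\Phi_p^{-1}\Coh(\X)\subset{}^p\!\Per(Y/X)$.
Nested hearts of bounded t-structures are equal, since the cohomology filtration of an object for the smaller heart is also its cohomology filtration for the larger.

Finally, $\cR^G=\cO_Y$ says that $\cO_Y\to R\pi_{Y*}\cO_{\mathcal Z}$ is an isomorphism.
Hence $g_*\Phi=Rf_*R\pi_{Y*}\pi_Y^*=Rf_*$, and naturally in $E$ we have
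\[ \Hom(\cO_\X,\Phi E)=\Hom(\cO_Y,E)=\Hom(\Phi\cO_Y,\Phi E). \]
Yoneda's lemma gives $\Phi\cO_Y\cong\cO_\X$, and then also $\DD\Phi\DD\cO_Y\cong\cO_\X$.
\end{proof}

\section{The Comparison of DT Invariants}

\begin{situ}\label{situ2}
In Situation \ref{situ1}, assume further that $\X$ is projective of dimension three, with $\omega_\X\cong\cO_\X$ and $H^1(\X,\cO_\X)=0$.
\end{situ}

Then $Y$ is a projective Calabi-Yau threefold.
From now on $\Per(Y/X)$ means ${}^0\!\Per(Y/X)$.

\subsection*{Reminder}
Call a complex on $Y$ \emph{exceptional} if its support lies over a finite subset of $X$.
Inside the numerical K-group $N(Y)$ we have the subgroups
\[ F_0N(Y)\subset F_{\exc}N(Y)\subset F_1N(Y), \]
spanned respectively by zero-dimensional sheaves, exceptional sheaves and sheaves of dimension at most one.
A class $\alpha\in F_1N(Y)$ is a pair $(\beta,n)$, where $\beta$ is a curve class and $n=\chi(\alpha)$.
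By Riemann-Roch the Euler form vanishes on $F_1N(Y)$.

Let $\phi\colon N(Y)\to N(\X)$ be the isomorphism induced by $\Phi$, and put $F_{\mr}N(\X)=\phi(F_1N(Y))$.
Since $\Phi$ restricts to an equivalence over every open subset of $X$, it matches exceptional complexes with complexes of zero-dimensional support.
So $\phi(F_{\exc}N(Y))$ is the group $F_0N(\X)$ spanned by zero-dimensional sheaves.

Let $\Hilb_Y(\alpha)$, $\Hilb_\X(\alpha)$ and $\PHilb_{Y/X}(\alpha)$ parameterise the quotients of class $\alpha$ of the structure sheaf in $\Coh(Y)$, $\Coh(\X)$ and $\Per(Y/X)$ respectively.
Each space carries two weights: its own Behrend function $\nu$, and the pullback $\mu$ of the Behrend function of the stack of objects of the category.
As in \cite{cal}, we write $DT_Y(\alpha)$, $DT_\X(\alpha)$, $DT_{Y/X}(\alpha)$ for the Euler characteristics weighted by $\nu$, and we underline them when the weight is $\mu$.
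The generating series are
\begin{align*}
DT_0(Y)&=\sum_{F_0N(Y)}DT_Y(\alpha)q^\alpha, & DT_{\exc}(Y)&=\sum_{F_{\exc}N(Y)}DT_Y(\alpha)q^\alpha,\\
DT_0(\X)&=\sum_{F_0N(\X)}DT_\X(\alpha)q^\alpha, & DT_{\mr}(\X)&=\sum_{F_{\mr}N(\X)}DT_\X(\alpha)q^\alpha,\\
DT_{\exc}(Y/X)&=\sum_{F_{\exc}N(Y)}DT_{Y/X}(\alpha)q^\alpha, & DT(Y/X)&=\sum_{F_1N(Y)}DT_{Y/X}(\alpha)q^\alpha,
\end{align*}
together with their underlined versions.
A superscript $\vee$ on a series denotes the substitution $q^{(\beta,n)}\mapsto q^{(-\beta,n)}$.

\begin{thm}\label{main}
In Situation \ref{situ2}, for every $\alpha\in F_1N(Y)$,
\[ \uDT_{Y/X}(\alpha)=\uDT_\X(\phi(\alpha)). \]
Hence, with variables identified by $\phi$,
\[ \uDT_{\mr}(\X)=\uDT(Y/X),\qquad \uDT_0(\X)=\uDT_{\exc}(Y/X). \]
The same equalities hold without underlines.
\end{thm}

\begin{proof}
For any scheme $B$, the kernels of $\Phi$ and $\Psi$ define inverse equivalences between perfect complexes on $B\times Y$ and on $B\times\X$.
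These commute with base change in $B$ and preserve the structure sheaf.
A perfect complex on $B\times\X$ whose derived fibres are sheaves is the same as a flat family of sheaves.
So, by Theorem \ref{hearts}, $\Phi$ is an isomorphism from the stack of objects of $\Per(Y/X)$ to that of $\Coh(\X)$.
It also matches morphisms $\cO\to E$ which are epimorphisms on every fibre.
This gives an isomorphism $\PHilb_{Y/X}(\alpha)\cong\Hilb_\X(\phi(\alpha))$ lying over the isomorphism of stacks, which therefore preserves both $\mu$ and $\nu$.
\end{proof}

Let $\cA\subset\Per(Y/X)$ be the Serre subcategory of exceptional objects.
Thus $\Phi$ identifies $\cA$ with the category of zero-dimensional sheaves on $\X$.
Let $\Delta\subset F_{\exc}N(Y)$ be the monoid of classes of objects of $\cA$.

\begin{cor}\label{points}
In Situation \ref{situ2}, with variables identified by $\phi$, we have
\[ DT_0(\X)=\frac{DT_{\exc}(Y)\,DT^\vee_{\exc}(Y)}{DT_0(Y)}\qquad\text{in }\mathbb Q[\![\Delta]\!]. \]
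\end{cor}

The proof takes four steps, the first of which recalls standard material.

\step1 \emph{The Hall algebra.}
Let $\mathfrak M$ be the algebraic stack of objects $E\in D(Y)$ with $\Ext^{<0}(E,E)=0$ \cite{lieblich}.
We use the same letter for a subcategory and for its stack of objects.
The substack $\cA\subset\mathfrak M$ is open, because it is an open condition for $\Phi(E)$ to be a zero-dimensional sheaf.

The stabilisers of $\X$ act faithfully on tangent spaces.
So for large $r$ the fibres of $W=\bigoplus_{i=0}^r T_\X^{\otimes i}$ contain all their irreducible representations, and $\chi(W,\Phi E)$ bounds the length of $E\in\cA$.
The simple objects of $\cA$ form a bounded family.
It follows that the stack $\cA_\alpha$ of objects of class $\alpha$ is of finite type, and that $\alpha$ is a sum of non-zero elements of $\Delta$ in only finitely many ways.

We may therefore form the completed motivic Hall algebra \cite{brintro}, with rational coefficients:
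\[ H=\prod_{\alpha\in\Delta}K(\mathrm{St}/\cA_\alpha). \]
The product $xy$ parameterises extensions with subobject from $x$ and quotient from $y$.
A morphism of stacks over $\cA$ which is an equivalence on $\mathbb C$-points gives an equality in $H$.
The scalars $\LL=[\mathbb A^1]$, $\LL-1$ and $[\PP^k]$ are invertible, as is every element with constant term $1$.
An open substack $\cS\subset\cA$ defines an element $1_\cS$.

An element is \emph{regular} if each of its components is a combination of varieties over $\cA$, with coefficients in $\mathbb Q[\LL^{\pm1},[\PP^k]^{-1}:k\geq1]$.
We use the following theorem on the integration map.
It is \cite[Theorems 5.1 and 5.2]{brintro}, building on \cite{js}, as extended in \cite[\S2]{todahall} to every heart in $D(Y)$ which is open in $\mathfrak M$.\footnote{The signs and the Poisson bracket on the target in these references are given by the Euler form, which vanishes on $\Delta$. Inverting $[\PP^k]$ is harmless, since $[\PP^k]\equiv k+1$ modulo $\LL-1$.}

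\begin{quote}
The regular elements form a subalgebra $H_{\reg}$, which is closed under the bracket $\{x,y\}=(xy-yx)/(\LL-1)$.
There is a ring homomorphism
\[ I\colon H_{\reg}\to\mathbb Q[\![\Delta]\!],\qquad I[U\xrightarrow{\rho}\cA_\alpha]=\chi_{\mathrm{top}}(U,\rho^*\nu_{\mathfrak M})\,q^\alpha, \]
defined class by class, with $I(\LL)=1$ and $I\{x,y\}=0$.
\end{quote}

\step2 \emph{Conjugation.}
For $E\in\cA$, the complex $R\Hom(\cO_Y,E)=R\Gamma(\X,\Phi E)$ is a vector space in degree zero, of dimension $\chi(E)\geq0$.
We call $\chi(\alpha)$ the \emph{degree} of $\alpha\in\Delta$.
Let $\theta$ be the algebra automorphism of $H$ which multiplies the part of degree $k$ by $\LL^k$.
For invertible $u\in H$ put
\[ h(u)=\theta(u)\,u^{-1}, \]
and put $Z(u)=I(h(u))$ whenever $h(u)$ is regular.

\begin{lem}\label{conj}
Suppose that $u-1$ lies in positive degrees and that $h(u)$ is regular.
\begin{itemize}
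\item[(a)] The map $x\mapsto uxu^{-1}$ is a bijection of $H_{\reg}$ which preserves $I$.
\item[(b)] For invertible $v$, the element $h(uv)$ is regular if and only if $h(v)$ is, and then $Z(uv)=Z(u)Z(v)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x$ be regular of degree $m$ and let $y=uxu^{-1}$.
Write $y=\sum_{i\geq0}y_i$ and $h(u)=\sum_{j\geq0}h_j$, with $y_i$ of degree $m+i$ and $h_j$ of degree $j$.
Then $y_0=x$ and $h_0=1$.
From $\theta(u)=h(u)u$ we get
\[ \theta(y)\,h(u)=\LL^m\,h(u)\,y. \]
In degree $m+k$ this says $\sum_{i=0}^k\LL^iy_ih_{k-i}=\sum_{i=0}^kh_{k-i}y_i$.
Subtracting $\sum_i y_ih_{k-i}$ and dividing by $\LL-1$ gives, for $k\geq1$,
\[ [\PP^{k-1}]\,y_k=\sum_{i=0}^{k-1}\{h_{k-i},y_i\}-\sum_{i=1}^{k-1}[\PP^{i-1}]\,y_ih_{k-i}. \]
By induction, $y_k$ is regular and $I(y_k)=0$ for all $k\geq1$.
Thus conjugation by $u$ acts on $H_{\reg}$ as $\mathrm{id}+N$, where $N$ raises degrees and $I\circ N=0$.
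Its inverse is $\sum_j(-N)^j$.
This proves (a).

Part (b) follows from (a) and the identity $h(uv)=h(u)\cdot u\,h(v)\,u^{-1}$, as $h(u)$ is a unit of $H_{\reg}$.
\end{proof}

\step3 \emph{Identities in $H$.}
By \cite[\S3.1]{vdb}, $\Per(Y/X)$ is the tilt of $\Coh(Y)$ at the torsion pair whose torsion class is $\{R^1f_*=0\}$, and $f_*$ vanishes on the torsion-free class.
Let $(\cT,\cF)$ be the restriction of this pair to exceptional sheaves.
Then $(\cF[1],\cT)$ is a torsion pair in $\cA$.
An exceptional sheaf $T$ lies in $\cT$ exactly when $H^1(Y,T)=0$.
A non-zero $F\in\cF$ has $H^0(Y,F)=0$ and $H^1(Y,F)\neq0$, so it is pure of dimension one and $\chi(F)<0$.

Let $\cP\subset\cT$ consist of the zero-dimensional sheaves, and let $\cC\subset\cT$ consist of the sheaves with $\chi=0$, that is, with $H^0=H^1=0$.
The functor $E\mapsto E^*=\DD(E)[2]$ is an exact contravariant involution on pure one-dimensional sheaves.
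It acts on classes by $(\beta,n)\mapsto(\beta,-n)$, and Serre duality gives $H^i(Y,E^*)=H^{1-i}(Y,E)^\vee$.
In particular $\cF^*\subset\cT$ and $\cC^*=\cC$.

All these categories define open substacks of $\mathfrak M$.
Indeed, $\cT$ and $\cF[1]$ are cut out of $\cA$ by the vanishing of a cohomology sheaf, $\cP$ and $\cC$ are cut out of $\cT$ by numerical conditions, and shifts and $\DD$ induce automorphisms of $\mathfrak M$.

\begin{lem}\label{series}
The elements $h(1_\cA)$, $h(1_\cT)$ and $h(1_\cP)$ are regular, and
\[ Z(1_\cA)=\uDT_0(\X),\qquad Z(1_\cT)=\uDT_{\exc}(Y),\qquad Z(1_\cP)=\uDT_0(Y). \]
The substitution $q^\alpha\mapsto(-1)^{\chi(\alpha)}q^\alpha$ removes the underlines from these three series.
\end{lem}

\begin{proof}
Let $\cS$ be one of $\cA$, $\cT$, $\cP$.
We take quotients and images in $\Per(Y/X)$ in the first case, and in $\Coh(Y)$ in the other two.
A sequence with terms in $\cT$ is short exact in one of these hearts if and only if it is so in the other.
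Let $\Hilb_\cS$ be the scheme of quotients of $\cO_Y$ lying in $\cS$.
By the proof of Theorem \ref{main}, $\Hilb_\cA$ is the Hilbert scheme of zero-dimensional substacks of $\X$.

The pairs $(E,s)$, with $E\in\cS$ and $s\in\Hom(\cO_Y,E)$, form a vector bundle of rank $\chi$ over $\cS$.
Its class in $H$ is $\theta(1_\cS)$.
The image and cokernel of $s$ lie in $\cS$.
For $\cS=\cT$ this holds because $R^1f_*$ is right exact and vanishes on $\cO_Y$ and on $E$.
So giving $(E,s)$ amounts to giving a quotient $\cO_Y\twoheadrightarrow Q$ with $Q\in\cS$, together with an extension $Q\hookrightarrow E\twoheadrightarrow E'$ with $E'\in\cS$.
That is,
\begin{equation}\label{hilb}
\theta(1_\cS)=[\Hilb_\cS]\,1_\cS.
\end{equation}
Hence $h(1_\cS)=[\Hilb_\cS]$, which is regular and has the stated integral.
Finally, $\Hilb_\cS$ is open in the bundle of pairs.
It is therefore smooth of relative dimension $\chi$ over $\cS$, which gives $\nu=(-1)^\chi\mu$.
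\end{proof}

\begin{lem}
We have
\begin{equation}\label{factor}
1_\cA=1_{\cF[1]}\,1_\cT,\qquad 1_\cT=1_\cP\,1_{\cF^*}\,1_\cC.
\end{equation}
\end{lem}

\begin{proof}
The first identity expresses the torsion pair in $\cA$.
For the second, $\cT$ is closed under extensions, so we must show that each of its objects has a unique filtration with successive factors in $\cP$, $\cF^*$, $\cC$.
The first term must be the maximal zero-dimensional subsheaf.
We are left with a pure sheaf $T\in\cT$.
Dualising, sequences $F^*\hookrightarrow T\twoheadrightarrow C^*$ with $F\in\cF$ and $C\in\cC$ correspond to sequences $C\hookrightarrow T^*\twoheadrightarrow F$.
There is exactly one of these, namely the $(\cT,\cF)$-decomposition of $T^*$.
Its torsion part does lie in $\cC$, because $H^0(Y,T^*)=H^1(Y,T)^\vee=0$.
\end{proof}

\step4 \emph{Proof of Corollary \ref{points}.}
Since $\theta(1_\cC)=1_\cC$, the second identity of \eqref{factor} gives $h(1_\cT)=h(1_\cP1_{\cF^*})$.
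Apply Lemma \ref{conj}(b) with $u=1_\cP$ and use Lemma \ref{series}.
We find that $h(1_{\cF^*})$ is regular and that
\begin{equation}\label{first}
\uDT_{\exc}(Y)=\uDT_0(Y)\,Z(1_{\cF^*}).
\end{equation}

The functor $\DD(-)[3]$ sends $F^*$ to $F[1]$, reverses exact triangles and acts on classes by $(\beta,n)\mapsto(-\beta,n)$.
Both $\cF^*$ and $\cF[1]$ are closed under extensions.
So this functor induces an anti-isomorphism $\delta$ from the subalgebra of $H$ supported on $\cF^*$ to the one supported on $\cF[1]$, and $\delta$ commutes with $\theta$.
As it comes from an automorphism of $\mathfrak M$ matching these two open substacks, $\delta$ preserves regularity and Behrend functions.
Hence $I(\delta x)=I(x)^\vee$ for regular $x$.

Now take $u=1_{\cF[1]}^{-1}$.
Then $u-1$ lies in positive degrees, and
\[ h(u)=\theta(1_{\cF[1]})^{-1}\,1_{\cF[1]}=\delta\big(h(1_{\cF^*})\big)^{-1} \]
is regular, with $Z(u)=1/Z(1_{\cF^*})^\vee$.
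By \eqref{factor} we have $u\,1_\cA=1_\cT$, so Lemma \ref{conj}(b) gives
\begin{equation}\label{second}
\uDT_0(\X)=Z(1_{\cF^*})^\vee\;\uDT_{\exc}(Y).
\end{equation}

The substitution $\vee$ fixes $\uDT_0(Y)$.
So \eqref{first} shows that $\uDT^\vee_{\exc}(Y)=\uDT_0(Y)\,Z(1_{\cF^*})^\vee$, and in particular that this series lies in $\mathbb Q[\![\Delta]\!]$.
Inserting this in \eqref{second} gives the underlined version of the formula.
The ring automorphism $q^\alpha\mapsto(-1)^{\chi(\alpha)}q^\alpha$ commutes with $\vee$ and, by Lemma \ref{series}, removes the underlines.
\qed

\begin{rmk}
Calabrese also defines ``partial'' invariants, using the open subspace of $\PHilb_{Y/X}$ where the quotient is supported in dimension at most one, and its image in $\Hilb_\X$.
Restricting the isomorphism in the proof of Theorem \ref{main} gives his equality $\uDT^\partial_{\mr}(\X)=\uDT^\partial(Y/X)$.
His further formula for this series is quoted from \cite[Theorem 3.30]{calflops}, which we neither use nor reprove.
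\end{rmk}

\end{document}
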